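\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the failure of the chain rule\\ for the divergence of Sobolev vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buck and Modena proved that, for suitable $\beta$ and any $h\in L^1(\T^d;\R^d)$, there are $\rho\in L^p$ and $u\in W^{1,\tilde p}\cap L^{p'}$ with $\dv u=\dv(\rho u)=0$ and $\dv(\beta(\rho)u)=\dv h$, provided $p>1$ and $1/p+1/\tilde p>1+1/(d-1)$. We give a short, self-contained proof. Each step of the iteration inserts finitely many thin cylinders on which the density is constant. The argument needs no fast oscillations and no correctors, and it applies to a larger class of maps $\beta$.
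\end{abstract}

\section{Introduction}

We consider the following form of the \emph{chain rule problem} on the flat torus $\T^d=\R^d/\mathbb{Z}^d$.

\smallskip
\noindent\textbf{Q}: \emph{For which maps $\beta:\R\to\R$ and distributions $T$, and with how much regularity, can one find a density $\rho$ and a vector field $u$ such that}
\begin{equation}\label{eq:system}
\dv u=0,\qquad \dv(\rho u)=0,\qquad \dv(\beta(\rho)u)=T\ ?
\end{equation}

For smooth $\beta,\rho,u$ the \emph{renormalization defect} $T$ has to vanish. By the theory of DiPerna and Lions \cite{DL89}, this remains true for $\rho\in L^p$, $u\in W^{1,p'}$ and $\beta\in C^1$ with bounded derivative. For $BV$ fields see \cite{Amb04,ADM07}, and for the relation with the renormalization property see \cite{DG26}.

Prescribed nonzero defects were first obtained by Crippa, Gusev, Spirito and Wiedemann \cite{CGSW17}, with $\rho$ and $u$ merely bounded. For Sobolev fields, Modena and Sz\'ekelyhidi \cite{MS18} showed by convex integration that uniqueness for the transport equation fails if the density is not integrable enough; see \cite{BCDL21,BCK24a,CS26} for later work on the optimal exponents. Building on \cite{MS18}, Buck and Modena gave the following answer to Q.

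\begin{thm}[{\cite[Theorem 1.3]{BM23}}]\label{thm:BM}
Let $d\ge3$, and let $p\in(1,\infty)$ and $\tilde p\in[1,\infty)$ satisfy
\begin{equation}\label{eq:exponents}
\gamma:=\frac1p+\frac1{\tilde p}-1-\frac1{d-1}>0.
\end{equation}
Let $\beta$ be smooth and globally Lipschitz, with $D|\tau|\le\beta(\tau)\le D'|\tau|$ for some $D,D'>0$ and all large $|\tau|$. Then for every $T=\dv h$ with $h\in L^1(\T^d;\R^d)$, the system \eqref{eq:system} has a distributional solution $\rho\in L^p(\T^d)$, $u\in W^{1,\tilde p}\cap L^{p'}(\T^d;\R^d)$.
\end{thm}

The original proof is the only one we know of. The purpose of this note is to give a simpler one, which also requires less of $\beta$.

\begin{thm}\label{thm:main}
Theorem \ref{thm:BM} holds for every continuous $\beta:\R\to\R$ such that
\begin{equation}\label{eq:beta}
\sup_{\tau\in\R}\frac{|\beta(\tau)|}{1+|\tau|}<\infty
\qquad\text{and}\qquad
\frac{\beta(\tau)}{\tau}\ \text{ has no limit as } |\tau|\to\infty .
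\end{equation}
\end{thm}

\begin{rem}
Some comments on the statement are in order.
\begin{enumerate}
\item Theorem \ref{thm:main} contains Theorem \ref{thm:BM}. There $\beta$ has linear growth, and $\beta(\tau)/\tau$ is at least $D$ near $+\infty$ and at most $-D$ near $-\infty$. That the Lipschitz assumption can be dropped was expected in \cite[Remark 1.4]{BM23}.
\item If $\beta(\tau)/\tau$ has no limit even as $\tau\to+\infty$, one can have $\rho\ge1$. It suffices to start the iteration from $\rho_0=1$ and to take the sequences in \eqref{eq:slopes} in $[1,\infty)$.
\item The range of exponents is that of \cite{BM23}. We do not treat $p=1$, nor the larger range $1/p+1/\tilde p>1+1/d$ conjectured there.
\end{enumerate}
\end{rem}

The Hamiltonian version \cite[Theorem 1.5]{BM23}, which goes back to a construction of Giri and Sorella \cite{GS22}, follows by changing one formula.

\begin{thm}\label{thm:hamiltonian}
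Let $d\ge4$ be even and $J=\left(\begin{smallmatrix}0&I_{d/2}\\-I_{d/2}&0\end{smallmatrix}\right)$. In Theorem \ref{thm:main} one can take $u=J\nabla H$ with $H\in W^{1,p'}\cap W^{2,\tilde p}(\T^d)$.
\end{thm}

Let us compare the two proofs. We keep from \cite{MS18,BM23} the iteration on an error measured in $L^1$, and the concentration around lines that leads to \eqref{eq:exponents}; the latter is based on the Mikado flows of \cite{DS17}. The use of a $2\times d$ error matrix, of its averages on cubes, and of both signs of the density also comes from \cite{BM23}. The inductive step differs in two ways.

\begin{itemize}
\item \emph{One cylinder for each box.} A constant flux along a slender box may be squeezed into an arbitrarily thin cylinder inside the box. Modulo divergence-free fields, the relative cost in $L^1$ is controlled by the aspect ratio of the box, however thin the cylinder is (Lemma \ref{lem:thinning}). This replaces the periodic building blocks, the improved H\"older inequality and the antidivergence estimates for oscillating products. The velocity that carries the flux is compactly supported and exactly divergence-free, so it needs no corrector.
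\item \emph{The density is overwritten.} On each cylinder we replace the old density by a large constant $\tau$, instead of adding a profile to it. Then $\beta(\rho)$ is known exactly there, and $\beta$ enters only through the number $\beta(\tau)/\tau$. Two different limit values of this number suffice to control both equations. Hence no blocks adapted to $\beta$ have to be built.
\end{itemize}

Two parameters remain, in place of five, and they are chosen one after the other. The tools themselves are known. Compactly supported divergence-free fields that are constant where the density is concentrated appear in \cite{BCDL21}. Localized, non-periodic perturbations are used in \cite{BCK24b,CCK25}, and \cite[Section 3]{CCK25} contains an $L^1$ bound independent of the concentration, in the spirit of Lemma \ref{lem:thinning}. Our proof of that lemma is the classical Kantorovich--Rubinstein duality argument; see for instance \cite{BBD10}. No result from these papers is assumed below.

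\medskip
We use the following notation.
\begin{itemize}
\item $\|\cdot\|_s$ is the norm of $L^s(\T^d)$, and $C$ denotes constants depending only on $d,p,\tilde p,\beta$.
\item For $\xi\in\R^2$ and $v\in\R^d$, the matrix $\xi\otimes v\in\R^{2\times d}$ has entries $\xi^av^b$. Matrices carry the Euclidean norm, and their divergence is taken row by row.
\item $\theta_A:=\one_A/|A|$ is the normalized indicator of a set $A$ of positive measure.
\item A \emph{box of direction $k$} is a set $B=Q\times I\subset\T^d$, where $I$ is an open interval in the variable $x_k$ and $Q$ is an open cube in the other $d-1$ variables, all sides being at most $1/2$. It is \emph{$\e$-slender} if $\diam Q\le\e|I|$.
\end{itemize}

\section{Statement of the Main Proposition}

Set $f(\tau):=(\tau,\beta(\tau))\in\R^2$, so that the last two equations of \eqref{eq:system} prescribe $\dv(f(\rho)\otimes u)$. By \eqref{eq:beta}, the quotient $\beta(\tau)/\tau$ has two distinct finite limit points $\kappa_1,\kappa_2$ as $|\tau|\to\infty$. Thus $\Xi:=\{(1,\kappa_1),(1,\kappa_2)\}$ is a basis of $\R^2$, and for each $\xi\in\Xi$ we can fix a real sequence $(\tau_n^\xi)_n$ with
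\begin{equation}\label{eq:slopes}
|\tau_n^\xi|\to\infty,\qquad f(\tau_n^\xi)/\tau_n^\xi\to\xi\qquad\text{as }n\to\infty.
\end{equation}
We call $(\rho,u,R)$ \emph{admissible} if $\rho\in L^\infty(\T^d)$, $u\in C^\infty(\T^d;\R^d)$, $\dv u=0$ and $R\in L^1(\T^d;\R^{2\times d})$.

\begin{prop}[Main Proposition]\label{prop:main}
For every admissible $(\rho_0,u_0,R_0)$ and every $\delta>0$ there is an admissible $(\rho_1,u_1,R_1)$ such that
\begin{gather}
\dv\big(f(\rho_1)\otimes u_1+R_1\big)=\dv\big(f(\rho_0)\otimes u_0+R_0\big),\label{eq:identity}\\
\|\rho_1-\rho_0\|_p^p+\|u_1-u_0\|_{p'}^{p'}\le C\|R_0\|_1,\label{eq:size}\\
\|u_1-u_0\|_{W^{1,\tilde p}}\le\delta,\qquad\|R_1\|_1\le\delta.\label{eq:small}
\end{gather}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:main}]
Let $\rho_0=0$, $u_0=0$, and let $R_0$ have rows $0$ and $h$. For $q\ge1$, obtain $(\rho_q,u_q,R_q)$ from the previous triple by the proposition with $\delta=2^{-q}$. Then
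\begin{equation}\label{eq:iterates}
\dv u_q=0,\qquad \dv\big(f(\rho_q)\otimes u_q+R_q\big)=(0,T),\qquad \|R_q\|_1\le2^{-q}.
\end{equation}
By \eqref{eq:size} and \eqref{eq:small}, the increments of $\rho_q$ are absolutely summable in $L^p$, and those of $u_q$ in $W^{1,\tilde p}\cap L^{p'}$. Call the limits $\rho$ and $u$. The sequence $\rho_q$ converges almost everywhere and is dominated by $\sum_q|\rho_{q+1}-\rho_q|\in L^p$. Since $f$ is continuous with linear growth, $f(\rho_q)\to f(\rho)$ in $L^p$. Hence $f(\rho_q)\otimes u_q\to f(\rho)\otimes u$ in $L^1$, and \eqref{eq:iterates} gives \eqref{eq:system} in the limit.
\end{proof}

\section{Preliminary tools}

The first lemma splits the error into constant fluxes along slender boxes, and selects a segment in each box.

\begin{lemma}[Decomposition]\label{lem:decomposition}
Let $R\in L^1(\T^d;\R^{2\times d})$ and $\e>0$. There are finitely many $\e$-slender boxes $B_i=Q_i\times I_i$, of directions $k_i$, with vectors $\xi_i\in\Xi$ and real numbers $m_i\ne0$, such that
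\begin{equation}\label{eq:decomposition}
\bar R:=\sum_i m_i\,\theta_{B_i}\,\xi_i\otimes e_{k_i}
\qquad\text{satisfies}\qquad
\|R-\bar R\|_1\le\e,\qquad \sum_i|m_i|\le C\|R\|_1.
\end{equation}
Moreover, there are $y_i\in Q_i$ such that the closed segments $L_i=\{y_i\}\times\bar I_i$ are pairwise disjoint.
\end{lemma}

\begin{proof}
The matrices $\xi\otimes e_k$, with $\xi\in\Xi$ and $1\le k\le d$, form a basis of $\R^{2\times d}$. So $R=\sum g_{\xi,k}\,\xi\otimes e_k$ with $\sum\|g_{\xi,k}\|_1\le C\|R\|_1$. Replace each $g_{\xi,k}$ by its averages on the cubes of a grid. This does not increase $\|g_{\xi,k}\|_1$, and for a fine grid it changes $R$ by at most $\e$ in $L^1$. For each pair $(\xi,k)$, slice every cube into $\e$-slender boxes of direction $k$. Let $m_i$ be the integral of the averaged coefficient over the corresponding box, and discard the terms with $m_i=0$. This gives \eqref{eq:decomposition}.

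Now choose the $y_i$ in turn, taking $y_i\in Q_i$ outside the projections of $L_1,\dots,L_{i-1}$ along $e_{k_i}$. These projections are points or segments in $\T^{d-1}$. They are null sets because $d-1\ge2$, so the choice is possible.
\end{proof}

The second lemma squeezes such a flux into a cylinder. The point is that the bound does not depend on the radius.

\begin{lemma}[Thinning]\label{lem:thinning}
Let $B=Q\times I$ be an $\e$-slender box of direction $k$, let $P\subset Q$ be a ball, and let $E=P\times I$. There is $Z\in L^1(\T^d;\R^d)$ with
\[
\dv Z=\dv\big((\theta_B-\theta_E)e_k\big),\qquad\|Z\|_1\le3\e.
\]
\end{lemma}

\begin{proof}
Let $F=(\theta_B-\theta_E)e_k$, and let $N$ be the closed subspace of divergence-free fields in $L^1(\T^d;\R^d)$. It is enough to show that $\dist(F,N)\le2\e$. By the Hahn--Banach theorem, $\dist(F,N)=\int F\cdot G\,dx$ for some $G\in L^\infty(\T^d;\R^d)$ with $|G|\le1$ that annihilates $N$. Since $N$ contains $\partial_j\psi\,e_l-\partial_l\psi\,e_j$ for all smooth $\psi$, the field $G$ is curl-free. Its periodic extension is therefore the gradient of a $1$-Lipschitz function $\varphi$ on $\R^d$.

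Write $I=(a,b)$ and $g(y)=\big(\varphi(y,b)-\varphi(y,a)\big)/|I|$. The function $g$ is $2/|I|$-Lipschitz. Integrating first in $x_k$, we get
\[
\int F\cdot G\,dx=\frac1{|Q|}\int_Q g\,dy-\frac1{|P|}\int_P g\,dy\le\sup_Q g-\inf_Q g\le\frac{2\diam Q}{|I|}\le2\e.\qedhere
\]
\end{proof}

\section{The building blocks}

Each block is a thin vortex. It moves with constant velocity through a cylinder and returns just outside it.

\begin{prop}\label{prop:block}
Fix $m\ne0$ and a segment $L=\{y\}\times\bar I$ of direction $k$, with $0<|I|\le1/2$. For $\tau\in\R$ with $|\tau|$ large, let $E=P\times I$, where $P$ is the open $(d-1)$-dimensional ball with centre $y$ whose radius $r$ is determined by
\begin{equation}\label{eq:volume}
|E|=|m|\,|\tau|^{-p}.
\end{equation}
Then there is a smooth divergence-free field $w$, supported within distance $3r$ of $L$, such that
\begin{equation}\label{eq:block}
\tau w=m\,\theta_E\,e_k\ \text{ on }E,\qquad
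\|w\|_{p'}^{p'}\le C|m|,\qquad
\|w\|_{W^{1,\tilde p}}\to0\ \text{ as }|\tau|\to\infty.
\end{equation}
\end{prop}

\begin{proof}
We have $r=c\,|\tau|^{-p/(d-1)}$ with $c>0$ independent of $\tau$. So we may assume $r\le|I|/8$, and the $3r$-neighbourhood of $L$ then lies in a Euclidean chart of $\T^d$. Let $\chi$ be the indicator of the $2r$-neighbourhood of $L$, mollified at scale $r$. Then $\chi=1$ on $E$ and $|\nabla^l\chi|\le Cr^{-l}$ for $l=0,1,2$. The support of $\chi$ lies within distance $3r$ of $L$, so its volume is at most $C|E|$.

Let $V:=m/(\tau|E|)$, so that $|V|=|\tau|^{p-1}$. Pick $j\ne k$ and set
\begin{equation}\label{eq:w}
H(x):=V\chi(x)\,(x_j-y_j),\qquad w:=\partial_jH\,e_k-\partial_kH\,e_j.
\end{equation}
Then $\dv w=0$, and $w=Ve_k$ on $E$, which is the first claim. Since $|x_j-y_j|\le3r$ on the support of $\chi$, we have $|w|\le C|V|$ and $|\nabla w|\le C|V|/r$. Therefore
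\[
\|w\|_{p'}^{p'}\le C|V|^{p'}|E|=C|m|,\qquad
\|w\|_{W^{1,\tilde p}}\le C|V|\,r^{-1}|E|^{1/\tilde p}=c'\,|\tau|^{p-1+\frac p{d-1}-\frac p{\tilde p}}=c'\,|\tau|^{-p\gamma},
\]
with $c'$ independent of $\tau$. The last quantity tends to zero by \eqref{eq:exponents}.
\end{proof}

\section{The perturbations}\label{sec:perturbations}

We turn to the proof of Proposition \ref{prop:main}. Fix $\e>0$ and apply Lemma \ref{lem:decomposition} to $R_0$. The finite family $(B_i,k_i,\xi_i,m_i,L_i)$ so obtained stays fixed, and all limits below are taken as $n\to\infty$.

Put $\tau_i:=\tau_n^{\xi_i}$, and let $E_i$ and $w_i$ be given by Proposition \ref{prop:block} for $m_i$, $L_i$ and $\tau_i$. The radii of the cylinders tend to zero, and the $L_i$ are disjoint compact sets. So for large $n$ the fields $w_i$ have disjoint supports, $E_i\subset B_i$, and $|\tau_i|\ge1+\|\rho_0\|_\infty$. In particular the $E_i$ are disjoint. With $E:=\bigcup_iE_i$ and $w:=\sum_iw_i$, define
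\[
\rho_1:=\begin{cases}\tau_i&\text{on }E_i,\\ \rho_0&\text{on }\T^d\setminus E,\end{cases}
\qquad\qquad u_1:=u_0+w.
\]
The density $\rho_1$ is bounded, and $u_1$ is smooth and divergence-free. By disjointness, \eqref{eq:volume}, \eqref{eq:block} and \eqref{eq:decomposition},
\[
\|\rho_1-\rho_0\|_p^p+\|w\|_{p'}^{p'}\le\sum_i\Big((2|\tau_i|)^p|E_i|+\|w_i\|_{p'}^{p'}\Big)\le C\sum_i|m_i|\le C\|R_0\|_1,
\]
which is \eqref{eq:size}. Since the sum defining $w$ is finite, \eqref{eq:block} also gives
\begin{equation}\label{eq:wsmall}
\|w\|_1\le\|w\|_{W^{1,\tilde p}}\to0.
\end{equation}

\section{The defect field and proof of the Proposition}

On $E_i$ we have $\rho_1=\tau_i$ and $\tau_iw=m_i\theta_{E_i}e_{k_i}$, while $\rho_1=\rho_0$ outside $E$. Hence
\begin{equation}\label{eq:expansion}
f(\rho_1)\otimes u_1-f(\rho_0)\otimes u_0=\sum_im_i\,\theta_{E_i}\,\xi_i\otimes e_{k_i}+S,
\end{equation}
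where
\[
S:=\sum_im_i\,\theta_{E_i}\Big(\frac{f(\tau_i)}{\tau_i}-\xi_i\Big)\otimes e_{k_i}
+\one_{\T^d\setminus E}\,f(\rho_0)\otimes w
+\big(f(\rho_1)-f(\rho_0)\big)\otimes u_0 .
\]
The difference $f(\rho_1)-f(\rho_0)$ vanishes outside $E$ and is bounded by $C|\tau_i|$ on $E_i$. Using \eqref{eq:volume}, we find
\[
\|S\|_1\le\sum_i|m_i|\,\Big|\frac{f(\tau_i)}{\tau_i}-\xi_i\Big|+\|f(\rho_0)\|_\infty\|w\|_1+C\|u_0\|_\infty\sum_i|m_i|\,|\tau_i|^{1-p}.
\]
The three terms tend to zero by \eqref{eq:slopes}, by \eqref{eq:wsmall}, and because $p>1$, respectively.

Let $Z_i$ be the field given by Lemma \ref{lem:thinning} for $E_i\subset B_i$, and define
\[
R_1:=(R_0-\bar R)+\sum_im_i\,\xi_i\otimes Z_i-S.
\]
By \eqref{eq:expansion} and the definition of $\bar R$,
\[
\big(f(\rho_1)\otimes u_1+R_1\big)-\big(f(\rho_0)\otimes u_0+R_0\big)=\sum_im_i\,\xi_i\otimes\big(Z_i-(\theta_{B_i}-\theta_{E_i})e_{k_i}\big).
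\]
The right-hand side is divergence-free, which proves \eqref{eq:identity}. Finally, \eqref{eq:decomposition} and $\|Z_i\|_1\le3\e$ give
\[
\|R_1\|_1\le\e+C\e\|R_0\|_1+\|S\|_1 .
\]
Choose first $\e$ so that $\e+C\e\|R_0\|_1\le\delta/2$. Then choose $n$ so large that $\|S\|_1\le\delta/2$ and $\|w\|_{W^{1,\tilde p}}\le\delta$. This yields \eqref{eq:small} and completes the proof of Proposition \ref{prop:main}, and with it that of Theorems \ref{thm:main} and \ref{thm:BM}.\qed

\section{The Hamiltonian case}

\begin{proof}[Proof of Theorem \ref{thm:hamiltonian}]
For each $k$ there are $j\ne k$ and $\sigma\in\{-1,1\}$ with $\sigma Je_j=e_k$. Use this $j$ in \eqref{eq:w}, keep $H$, and set $w:=J\nabla(\sigma H)$. This field is divergence-free because $J$ is antisymmetric. It equals $Ve_k$ on $E$ and obeys the same pointwise bounds as before, so Proposition \ref{prop:block} holds for it.

The iteration now produces $u_q=J\nabla H_q$ with $H_q\in C^\infty(\T^d)$, which we normalize to have zero mean. The gradients $\nabla H_q=-Ju_q$ converge in $L^{p'}\cap W^{1,\tilde p}$. By the Poincar\'e inequality, $H_q$ converges in $W^{1,p'}\cap W^{2,\tilde p}$, and its limit is a Hamiltonian for $u$.
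\end{proof}

\end{document}
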